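\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\def\dbar{\bar\partial}
\def\ddb{i\partial\bar\partial}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\eps{\varepsilon}

\title[Supersymmetric metrics on torus bundles]{Supersymmetric Hermitian metrics with torsion on torus bundles over Calabi-Yau manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In the heterotic compactification of Candelas, Horowitz, Strominger and Witten \cite{CHSW}, the internal space is a K\"ahler Ricci-flat threefold and the dilaton is constant. Strominger \cite{Str} and Hull \cite{Hull} allowed the background to have torsion. The internal space is then still a complex manifold with a holomorphic volume form, but it need not be K\"ahler.

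Their equations make sense in every dimension (see \cite{GRST}). Let $X$ be a compact complex $n$-fold with a nowhere vanishing holomorphic $n$-form $\Omega$, and let $V$ be a holomorphic vector bundle on $X$. One looks for a Hermitian form $\omega$ on $X$ and a Hermitian metric $H$ on $V$ such that
\begin{gather}
F_H\wedge\omega^{n-1}=0;\label{101}\\
F_H^{2,0}=F_H^{0,2}=0;\label{102}\\
\ddb\omega=\alpha'(\tr R\wedge R-\tr F_H\wedge F_H);\label{103}\\
d(\|\Omega\|_\omega\,\omega^{n-1})=0.\label{104}
\end{gather}
Here $R$ and $F_H$ are the curvatures of the Chern connections of $\omega$ and $H$, and $\alpha'$ is a real constant.\footnote{We normalize $c_1=[\frac{i}{2\pi}\tr F]$, so that $[\tr F\wedge F]=-8\pi^2\ch_2$. The physical sign, used in \cite{FY2}, is $\alpha'>0$. The equation as written in \cite{FY1} has $\alpha'<0$ in our convention. We treat both signs.} The cases $n=3$ and $n=4$ describe compactifications to four and to two spacetime dimensions.

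On K\"ahler threefolds the system was solved by Li and Yau \cite{LY}, Andreas and Garcia-Fernandez \cite{AG}, and Collins, Picard and Yau \cite{CPY}. Fu and Yau \cite{FY1,FY2} solved it on the non-K\"ahler $T^2$ bundles over K3 surfaces studied in \cite{DRS,GP}. Their solutions have been recovered by a flow \cite{PPZ3}, and extended to K3 orbifolds \cite{FGV}, to other tangent connections \cite{GF} and to $G_2$ geometry \cite{FGM}. Non-K\"ahler solutions of a different kind are given in \cite{FHP}.

In all these torus bundles the base $S$ has complex dimension $m=2$. Fu and Yau take a Ricci-flat K\"ahler form $\kappa$ on $S$ and use $e^u\kappa$ as the metric on the base. This depends on $m=2$ in two ways. First, (\ref{104}) asks that $e^{(m/2-1)u}\kappa^{m-1}$ be closed, which forces $u$ to be constant when $m\geq3$. Second, (\ref{103}) descends to an equation for $(2,2)$-forms on $S$, which is a scalar equation only when $m=2$. For $m\geq 3$ Fu and Yau therefore proposed a modified problem, in which (\ref{103}) is replaced by one scalar equation. That equation was solved by Phong, Picard and Zhang \cite{PPZ1,PPZ2} and by Chu, Huang and Zhu \cite{CHZ}. It does not yield solutions of (\ref{101})--(\ref{104}). We know of no earlier existence theorem for the system itself on torus bundles over general Calabi-Yau manifolds of dimension $m\geq3$.

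In this paper we solve the full system over a Calabi-Yau base of any dimension, with a fibre of any dimension. We also determine which gauge bundles can occur.

Let $S$ be a compact connected K\"ahler manifold of dimension $m\geq2$ with a nowhere vanishing holomorphic $m$-form $\Omega_S$. Let $T=\CC^k/\Gamma$ be a complex torus. Let $\pi:X\to S$ be a principal $T$-bundle with a connection $\theta=(\theta^1,\dots,\theta^k)$ whose curvature $\varphi=d\theta$ has type $(1,1)$. Then $X$ is a complex manifold of dimension $n=m+k$ with holomorphic volume form $\Omega=\Omega_S\wedge\theta^1\wedge\dots\wedge\theta^k$. For a real linear map $\lambda:\CC^k\to\RR$, let $L_\lambda$ be the trivial Hermitian line bundle on $X$ with the connection $d-i\lambda(\theta)$. Its curvature has type $(1,1)$, so it is holomorphic. We write $\pi_*$ for integration along the fibres, and we sum over repeated indices $a,b$.

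\begin{theo}\label{t1}
Let $\alpha'\neq0$, let $V$ be any holomorphic vector bundle on $X$, and let $[\kappa]$ be a K\"ahler class on $S$. The system (\ref{101})--(\ref{104}) has a smooth solution such that $\omega$ is $T$-invariant and $\pi_*[\|\Omega\|_\omega\omega^{n-1}]$ is a positive multiple of $[\kappa]^{m-1}$ if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $[\varphi^a]\cdot[\kappa]^{m-1}=0$ for $a=1,\dots,k$.
\item[(ii)] $V\cong\bigoplus_j\pi^*E_j\otimes L_{\lambda_j}$, where each $E_j$ is a $[\kappa]$-stable bundle of degree zero on $S$.
\item[(iii)] There is a positive definite Hermitian matrix $(G_{a\bar b})$ with
\begin{equation}\label{105}
G_{a\bar b}\,[\varphi^a]\cdot[\bar\varphi^b]=8\pi^2\alpha'\bigl(\ch_2(S)-c(V)\bigr)\quad\text{in }H^4(S,\RR).
\end{equation}
Here $c(V)=\sum_j\bigl(\ch_2(E_j)+c_1(E_j)\ell_j+\frac{r_j}2\ell_j^2\bigr)$, with $r_j=\operatorname{rank}E_j$ and $\ell_j=\frac1{2\pi}[\lambda_j(\varphi)]$.
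\end{enumerate}
\end{theo}

If $V=\pi^*E$ and $c_1(E)=0$, the right side of (\ref{105}) is $8\pi^2\alpha'(c_2(E)-c_2(S))$. On a K3 surface this is the integrability condition of Fu and Yau. The existence part has the following more precise form.

\begin{theo}\label{t2}
Assume (i)--(iii), and let $\kappa$ be the Ricci-flat form in $[\kappa]$. There is $\eps_0>0$ such that for $0<\eps<\eps_0$ the system has a smooth solution $(\omega_\eps,H_\eps)$ with
\[
\omega_\eps=\eps^{-1}\pi^*\eta_\eps+iG_{a\bar b}\,\theta_\eps^a\wedge\bar\theta_\eps^b ,
\]
and $\pi_*[\|\Omega\|_{\omega_\eps}\omega_\eps^{n-1}]$ is a positive multiple of $[\kappa]^{m-1}$. The Hermitian form $\eta_\eps$, the connection $\theta_\eps$ and the metric $H_\eps$ are given by power series in $\eps$ which converge in $C^{2,\mu}$, for a fixed $0<\mu<1$, and $\eta_0=\kappa$.
\end{theo}

As in \cite{FY1,FY2}, the base is large and the fibre has a fixed size. The gauge bundle of \cite{FY1} is the sum of $TS$ and two line bundles. Its analogue always works.

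\begin{coro}\label{t3}
Let $\alpha'<0$ and assume only (i). For every positive definite $G$ there are $\lambda_1,\dots,\lambda_{2k}$ such that Theorem \ref{t2} applies to $V=\pi^*TS\oplus L_{\lambda_1}\oplus\dots\oplus L_{\lambda_{2k}}$.
\end{coro}

For the physical sign we obtain irreducible solutions in every higher dimension.

\begin{theo}\label{t4}
For every $n\geq4$ and every $\alpha'>0$ there is a simply connected compact $n$-fold $X$ with no K\"ahler metric, on which (\ref{101})--(\ref{104}) has a solution with $V$ stable of rank two and $\det V$ trivial. It is a torus bundle over a simply connected Calabi-Yau manifold of dimension at least three.
\end{theo}

We give up the conformal ansatz and let the whole metric of the base vary, together with the connection $\theta$. The resulting system on $S$ is solved by the implicit function theorem at infinite radius. This method comes from \cite{LY,AG}, and fixing the balanced class in it is the idea of \cite{CPY}. In \cite{CPY} one has $m=3$, so that (\ref{103}) and (\ref{104}) both concern $(2,2)$-forms and combine into one Laplace equation. For general $m$ we treat them as a pair, using the variations within an Aeppli class that appear in \cite{GRST} (see also \cite{Wu}). The formula for $\tr R\wedge R$ extends the one in \cite{FY1}. The proof that (ii) is necessary follows an idea of Verbitsky \cite{Ver}; see also \cite{BBFTY}. We make no claim about solutions which are not $T$-invariant.

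Section 2 describes the manifolds, and Section 3 computes $\tr R\wedge R$. In Section 4 we reduce the system to $S$. We invert the linearized equations in Section 5, solve the nonlinear ones in Section 6, and prove smoothness in Section 7. This gives Theorem \ref{t2} and Corollary \ref{t3}. Section 8 completes the proof of Theorem \ref{t1}, and Section 9 proves Theorem \ref{t4}. In Section 10 we extend Theorem \ref{t2} to curvature with a $(2,0)$ part, to instanton tangent connections and to orbifolds.

\section{Geometric models}
The manifolds are those of \cite{GP,GGP}. We often omit $\pi^*$, and we call a form on $X$ \emph{basic} if it is pulled back from $S$.

Let $z^1,\dots,z^m$ be holomorphic coordinates on a ball in $S$. The complex structure of $X$ is the one for which $dz^j$ and $\theta^a$ have type $(1,0)$. In a smooth trivialization we have $\theta=dw'+\alpha$, where $\alpha$ is a $\CC^k$-valued $1$-form on the ball. Since $\varphi^{0,2}=0$, we can write $\alpha^{0,1}=\dbar f$. Put $w=w'+f$. Then $(z,w)$ are holomorphic coordinates, $T$ acts by translating $w$, and
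\begin{equation}\label{201}
\theta^a=dw^a+\xi^a_j(z)\,dz^j,\qquad \varphi^a=\dbar\xi^a_j\wedge dz^j .
\end{equation}
So $\Omega=\Omega_S\wedge dw^1\wedge\dots\wedge dw^k$ is holomorphic, and $v_a=\partial/\partial w^a$ are global holomorphic vector fields.

Call a connection $\theta'$ \emph{admissible} if $\theta'-\theta$ is a basic $(1,0)$-form and $d\theta'$ has type $(1,1)$. It defines the same complex structure, the same $\Omega$ and the same classes $[\varphi^a]$. For example, $\theta+\partial f$ is admissible for every $f:S\to\CC^k$, and its curvature is $\varphi+\dbar\partial f$. By the $\partial\dbar$-lemma there is an admissible connection whose curvature is harmonic for a given K\"ahler metric.

Replacing $\theta$ by $\theta'$ tensors $L_\lambda$ with the pull-back of a topologically trivial holomorphic line bundle on $S$, namely the one defined by $d-i\lambda(\theta'-\theta)$. This line bundle can be absorbed into $E_j$ without changing stability or Chern classes. Hence conditions (i)--(iii) do not depend on the admissible connection.

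\begin{lemm}\label{nk}
If (i) holds and some $[\varphi^a]$ is not zero, then $X$ has no K\"ahler metric.
\end{lemm}
\begin{proof}
By the Hodge-Riemann relations, $[\varphi^a\wedge\bar\varphi^a\wedge\kappa^{m-2}]$ (no sum) is a non-zero multiple of $[\kappa^m]$. Its pull-back vanishes because $\varphi^a=d\theta^a$ on $X$. So $\pi^*\kappa^m$ is exact. A K\"ahler form $\omega$ on $X$ would give $\int_X\pi^*\kappa^m\wedge\omega^k>0$, which is impossible.
\end{proof}

We shall use the metrics
\begin{equation}\label{202}
\omega=\pi^*\omega_B+\omega_T,\qquad \omega_T=iG_{a\bar b}\,\theta^a\wedge\bar\theta^b,
\end{equation}
where $\omega_B$ is any Hermitian form on $S$, the connection $\theta$ is admissible, and $G$ is constant and positive definite.

\section{The calculation of $\tr R\wedge R$}
After a linear change of basis in $\CC^k$ we may take $G$ to be the identity. Let $g$ be the matrix of $\omega_B$ in the coordinates $z$, so that a column vector $Z$ has square norm $Z^*gZ$. With $\xi$ as in (\ref{201}), put
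\[
P=g^{-1}\partial g,\qquad R_B=\dbar P,\qquad \beta=(\dbar\xi^a_j),\qquad \gamma=g^{-1}\beta^* .
\]
Thus $\beta$ is the $(0,1)$-form with values in $\operatorname{Hom}(TS,\CC^k)$ given by $\beta(Z)=-\iota_Z\varphi$, and $\gamma$ is its adjoint. Therefore
\[
\rho(\omega_B,\varphi)=i\tr(\gamma\wedge\beta)
\]
is a global real $(1,1)$-form on $S$. For a constant $t>0$ we have $\rho(t\omega_B,\varphi)=t^{-1}\rho(\omega_B,\varphi)$.

\begin{prop}\label{p3}
The Chern curvature of (\ref{202}) satisfies
\begin{equation}\label{301}
\tr R\wedge R=\pi^*\bigl(\tr R_B\wedge R_B+2\ddb\rho\bigr).
\end{equation}
Moreover $\ddb\rho$ involves at most two derivatives of $\omega_B$ and one derivative of $\varphi$.
\end{prop}
\begin{proof}
Use the smooth frame of $T^{1,0}X$ dual to $(dz^j,\theta^a)$. A vector with holomorphic components $(Z,W)$ has components $(Z,W+\xi Z)$ in this frame. So the metric is $\operatorname{diag}(g,I)$, and the $\dbar$-operator sends $(Z,Y)$ to $(\dbar Z,\dbar Y-\beta Z)$. The Chern connection is then $d+\mathcal A$, with
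\[
\mathcal A=\begin{pmatrix}P&\gamma\\-\beta&0\end{pmatrix}.
\]
Since $\dbar\beta=0$, we have $\partial\beta^*=0$ and $\partial\gamma=-P\wedge\gamma$. Hence
\[
R=d\mathcal A+\mathcal A\wedge\mathcal A=
\begin{pmatrix}R_B-\gamma\wedge\beta&\dbar\gamma\\-\partial\beta-\beta\wedge P&-\beta\wedge\gamma\end{pmatrix}.
\]
The quartic terms $\tr(\gamma\wedge\beta\wedge\gamma\wedge\beta)$ and $\tr(\beta\wedge\gamma\wedge\beta\wedge\gamma)$ cancel, and we get
\begin{equation}\label{302}
\tr R\wedge R=\tr R_B\wedge R_B-2\tr(R_B\wedge\gamma\wedge\beta)-2\tr\bigl(\dbar\gamma\wedge(\partial\beta+\beta\wedge P)\bigr).
\end{equation}
On the other hand, $\partial\dbar\gamma=\dbar(P\wedge\gamma)=R_B\wedge\gamma-P\wedge\dbar\gamma$. So
\begin{equation}\label{303}
\begin{aligned}
\partial\dbar\tr(\gamma\wedge\beta)&=\tr(\partial\dbar\gamma\wedge\beta)+\tr(\dbar\gamma\wedge\partial\beta)\\
&=\tr(R_B\wedge\gamma\wedge\beta)+\tr\bigl(\dbar\gamma\wedge(\partial\beta+\beta\wedge P)\bigr).
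\end{aligned}
\end{equation}
Comparing (\ref{302}) with (\ref{303}) gives (\ref{301}). The last assertion is read off from (\ref{303}).
\end{proof}

\section{Reducing Strominger's system to the base}
Fix an admissible connection $\theta_0$ with curvature $\varphi_0$, and use it to define the bundles $L_\lambda$. Let $V=\bigoplus_j\pi^*E_j\otimes L_{\lambda_j}$, where for now the $E_j$ are arbitrary holomorphic bundles. Hermitian metrics $H_j$ on $E_j$ give a metric $H$ on $V$. Its curvature is the pull-back of $\bigoplus_jF_j$, where
\[
F_j=F_{H_j}-i\lambda_j(\varphi_0)\,I .
\]
By Chern-Weil theory,
\begin{equation}\label{400}
\sum_j[\tr F_j\wedge F_j]=-8\pi^2c(V),\qquad [\tr R_B\wedge R_B]=-8\pi^2\ch_2(S).
\end{equation}
For a Hermitian form $\eta$ on $S$, write
\[
\Psi(\eta)=\|\Omega_S\|_\eta\,\eta^{m-1}.
\]

\begin{prop}\label{p4}
Let $\omega$ be given by (\ref{202}), with $\varphi=d\theta$. Then $(\omega,H)$ solves (\ref{101})--(\ref{104}) if and only if on $S$
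\begin{gather}
d\Psi(\omega_B)=0,\qquad \varphi\wedge\omega_B^{m-1}=0,\qquad F_j\wedge\omega_B^{m-1}=0,\label{401}\\
\ddb\omega_B=G_{a\bar b}\,\varphi^a\wedge\bar\varphi^b+\alpha'\Bigl(\tr R_B\wedge R_B-\sum_j\tr F_j\wedge F_j+2\ddb\rho(\omega_B,\varphi)\Bigr).\label{402}
\end{gather}
Also $\pi_*(\|\Omega\|_\omega\omega^{n-1})$ is a positive constant multiple of $\Psi(\omega_B)$.
\end{prop}
\begin{proof}
Equation (\ref{102}) holds for every Chern connection. We have $\|\Omega\|_\omega=(\det G)^{-1/2}\|\Omega_S\|_{\omega_B}$ and
\[
\omega^{n-1}=\binom{n-1}{k}\omega_B^{m-1}\wedge\omega_T^k+\binom{n-1}{k-1}\omega_B^m\wedge\omega_T^{k-1}.
\]
This gives the last statement. It also shows that (\ref{101}) is equivalent to $F_j\wedge\omega_B^{m-1}=0$ for all $j$.

Next, $d\omega_T=iG_{a\bar b}(\varphi^a\wedge\bar\theta^b-\theta^a\wedge\bar\varphi^b)$. The form $\|\Omega_S\|_{\omega_B}\omega_B^m\wedge\omega_T^{k-1}$ is closed, since its differential contains basic factors of degree greater than $2m$. So (\ref{104}) says
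\[
d\Psi(\omega_B)\wedge\omega_T^k+ik\,G_{a\bar b}\,\Psi(\omega_B)\wedge(\varphi^a\wedge\bar\theta^b-\theta^a\wedge\bar\varphi^b)\wedge\omega_T^{k-1}=0 .
\]
The forms $\omega_T^k$, $\bar\theta^b\wedge\omega_T^{k-1}$ and $\theta^a\wedge\omega_T^{k-1}$ are linearly independent on each fibre. Hence (\ref{104}) is equivalent to the first two equations in (\ref{401}).

Finally, $\partial\theta=0$ and $\dbar\theta=\varphi$ give $\ddb\omega_T=-G_{a\bar b}\varphi^a\wedge\bar\varphi^b$. By Proposition \ref{p3}, (\ref{103}) becomes (\ref{402}).
\end{proof}

\section{The linearized equations}
Let $\kappa$ be the Ricci-flat form in $[\kappa]$, given by Yau's theorem \cite{Yau}. Rescale $\Omega_S$ so that $\|\Omega_S\|_\kappa=1$. In Sections 5--7 the contraction $\Lambda$, the Hodge star and all adjoints refer to $\kappa$. Since $\|\Omega_S\|_\eta=(\kappa^m/\eta^m)^{1/2}$, the derivative of $\Psi$ at $\kappa$ is
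\[
\Psi'(h)=(m-1)\,h\wedge\kappa^{m-2}-\tfrac12(\Lambda h)\,\kappa^{m-1}.
\]
For a $(2m-1)$-form $\tau$ put $\mathcal D\tau=\frac1{(m-1)!}(d*\tau)^{1,1}$.

\begin{lemm}\label{l5}
For a real $1$-form $\zeta$ and a real $(1,1)$-form $h$,
\begin{gather}
2\Psi'\bigl((d\zeta)^{1,1}\bigr)=(m-1)\,d\zeta\wedge\kappa^{m-2}-(m-1)!*d\zeta,\label{501}\\
\Delta_{\dbar}h=-\Lambda\,\ddb h+\mathcal D\,d\Psi'(h).\label{502}
\end{gather}
\end{lemm}
\begin{proof}
For any $2$-form $b$, Weil's formula for the Hodge star reads
\[
(m-1)!*b=(\Lambda b)\kappa^{m-1}+(m-1)\bigl(b-2b^{1,1}\bigr)\wedge\kappa^{m-2}.
\]
Taking $b=d\zeta$ gives (\ref{501}).

Put $t=\Lambda h$. Taking $b=h$ gives $\Psi'(h)=-(m-1)!*(h-\frac12t\kappa)$. Since $d^*=-*d*$, we obtain
\[
\mathcal D\,d\Psi'(h)=(\partial\partial^*+\dbar\dbar^*)(h-\tfrac12t\kappa)=\partial\partial^*h+\dbar\dbar^*h+\ddb t .
\]
Here we used the K\"ahler identities $\partial^*(t\kappa)=-i\dbar t$ and $\dbar^*(t\kappa)=i\partial t$. From $[\Lambda,\partial]=i\dbar^*$ and $[\Lambda,\dbar]=-i\partial^*$ we also get
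\[
\Lambda\,\ddb h=\ddb t+\partial\partial^*h-\dbar^*\dbar h .
\]
Subtracting the last two equations gives (\ref{502}).
\end{proof}

Fix $0<\mu<1$. We use the following Banach spaces of real forms.
\begin{itemize}
\item $\mathcal B$ consists of the $(1,1)$-forms $h$ of class $C^{2,\mu}$ with $\int_Sh\wedge\kappa^{m-1}=0$.
\item $\mathcal Y_1$ is the space of $(m-1,m-1)$-forms of class $C^{2,\mu}$, divided by the closed subspace $\mathcal K$ of $d$-closed forms whose class lies in $\RR[\kappa]^{m-1}$.
\item $\mathcal Y_2$ consists of the $(2,2)$-forms of class $C^{0,\mu}$ which are exact as currents, that is, orthogonal to all smooth coclosed forms.
\end{itemize}

\begin{prop}\label{p5}
The map $h\mapsto(\Psi'(h)\bmod\mathcal K,\ \ddb h)$ is an isomorphism from $\mathcal B$ onto $\mathcal Y_1\times\mathcal Y_2$.
\end{prop}
\begin{proof}
Suppose $h$ is in the kernel. By (\ref{502}) it is harmonic. So $\Lambda h$ is constant, and it is zero because $h\in\mathcal B$. Then $(m-1)[h]\cdot[\kappa]^{m-2}=[\Psi'(h)]$ is a multiple of $[\kappa]^{m-1}$. By the hard Lefschetz theorem $[h]$ is a multiple of $[\kappa]$. Being harmonic and primitive, $h$ is zero.

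Now let a form $\tau$ representing an element of $\mathcal Y_1$ and a form $\sigma\in\mathcal Y_2$ be given. We construct a preimage in three steps. Let $\mathcal G$ be the Green operator of $\Delta_{\dbar}=\Delta_\partial$.

The form $\sigma$ is $\partial$-closed and $\dbar$-closed, and it has no harmonic part. Hence
\[
\sigma=\partial\partial^*\dbar\dbar^*\mathcal G^2\sigma=\ddb\bigl(i\partial^*\dbar^*\mathcal G^2\sigma\bigr).
\]
Let $h_1$ be the real part of $i\partial^*\dbar^*\mathcal G^2\sigma$. By the Schauder estimates $h_1\in C^{2,\mu}$. It is orthogonal to $\kappa$, so $h_1\in\mathcal B$, and $\ddb h_1=\sigma$.

Next apply the Hodge decomposition to $\tau-\Psi'(h_1)$. It is the sum of a closed form and a coexact form. We write the latter as $-\frac12(m-1)!*d\zeta$, with $\zeta$ a real $1$-form of class $C^{3,\mu}$. Put $h_2=(d\zeta)^{1,1}$. Then $h_2\in\mathcal B$ and $\ddb h_2=0$. By (\ref{501}), the real $(m-1,m-1)$-form $\tau-\Psi'(h_1+h_2)$ is closed.

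By hard Lefschetz, the class of this form is $(m-1)[h_3]\cdot[\kappa]^{m-2}$ plus a multiple of $[\kappa]^{m-1}$, where $h_3$ is a real harmonic primitive $(1,1)$-form. Then $h=h_1+h_2+h_3$ is the required preimage. The map is bounded and bijective, so it is an isomorphism.
\end{proof}

\section{Solving the equation}
Assume (i)--(iii). Choose the admissible connection $\theta_0$ so that $\varphi_0$ is harmonic. Then (i) gives $\varphi_0\wedge\kappa^{m-1}=0$. By the Donaldson-Uhlenbeck-Yau theorem \cite{UY}, each $E_j$ has a metric $H_j^0$ with $F_{H^0_j}\wedge\kappa^{m-1}=0$.

The unknowns are $h\in\mathcal B$, a function $f\in C^{4,\mu}(S,\CC^k)$ with $\int_Sf\kappa^m=0$, and $H_j^0$-Hermitian endomorphisms $u_j$ of class $C^{2,\mu}$ with $\int_S\tr u_j\,\kappa^m=0$. For small $h$ put
\[
\eta=\kappa+h,\qquad \theta=\theta_0+\partial f,\qquad \varphi=\varphi_0+\dbar\partial f,\qquad H_j=H_j^0e^{u_j}.
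\]
We look for $\omega_B=\eps^{-1}\eta$. Then $R_B=R_\eta$ and $\Psi(\omega_B)=\eps^{1-m/2}\Psi(\eta)$. Equation (\ref{402}) becomes $\ddb\eta=\eps\sigma$, where
\begin{equation}\label{601}
\sigma=G_{a\bar b}\,\varphi^a\wedge\bar\varphi^b+\alpha'\Bigl(\tr R_\eta\wedge R_\eta-\sum_j\tr F_j\wedge F_j+2\eps\,\ddb\rho(\eta,\varphi)\Bigr).
\end{equation}
This expression makes sense for all real $\eps$.

For smooth data, $\sigma$ is a closed real $(2,2)$-form, and its class is zero by (\ref{400}) and (\ref{105}). In general, approximate $h$ and $u_j$ in $C^2$, and $f$ in $C^4$, by smooth data. The corresponding forms converge uniformly to $\sigma$. So $\sigma\in\mathcal Y_2$ in all cases.

Define $\Phi(\eps;h,f,u)=(\Phi_1,\Phi_2,\Phi_3,(\Phi_{4,j})_j)$ by
\begin{align*}
\Phi_1&=\Psi(\eta)\bmod\mathcal K,&
\Phi_2&=\ddb\eta-\eps\sigma,\\
\Phi_3&=\frac{\varphi\wedge\Psi(\eta)}{\kappa^m}\bmod\CC^k,&
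\Phi_{4,j}&=e^{u_j/2}\,\frac{iF_j\wedge\Psi(\eta)}{\kappa^m}\,e^{-u_j/2}\bmod\RR I .
\end{align*}
These take values in $\mathcal Y_1$, in $\mathcal Y_2$, in $C^{2,\mu}(S,\CC^k)/\CC^k$, and in the $H_j^0$-Hermitian endomorphisms of class $C^{0,\mu}$ modulo $\RR I$. The map $\Phi$ is built from bounded linear maps and from products, inverses, square roots and exponentials in H\"older algebras. So it is real analytic near the origin. By our choices, $\Phi(0;0,0,0)=0$.

\begin{lemm}\label{l6}
The derivative of $\Phi$ with respect to $(h,f,u)$ at the origin is invertible.
\end{lemm}
\begin{proof}
At $\eps=0$ the pair $(\Phi_1,\Phi_2)$ depends only on $h$. The component $\Phi_3$ depends only on $(h,f)$, and $\Phi_{4,j}$ only on $(h,u_j)$. So the derivative is triangular, and it is enough to invert the diagonal blocks.

The first block is the isomorphism of Proposition \ref{p5}. The second is $f\mapsto\frac1m\Lambda\dbar\partial f$. This is a constant multiple of the Laplacian, so it maps functions of mean zero isomorphically onto functions modulo constants.

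For the remaining blocks, recall that $F_{H_j}=F_{H_j^0}+\dbar(e^{-u_j}\partial_0e^{u_j})$, where $\nabla=\partial_0+\dbar$ is the connection induced by $H_j^0$ on $\End E_j$. The curvature of $\nabla$ is annihilated by $\Lambda$. So the block is
\[
u_j\longmapsto\frac1m\,i\Lambda\dbar\partial_0u_j=\frac1{2m}\nabla^*\nabla u_j .
\]
This operator is elliptic and self-adjoint, and its kernel consists of the parallel Hermitian endomorphisms. These are holomorphic, and hence scalar because $E_j$ is stable. Thus this block is also invertible.
\end{proof}

By the analytic implicit function theorem \cite[\S15]{De}, the equation $\Phi=0$ has a unique small solution $(h,f,u)$ for each small $\eps$. It is a convergent power series in $\eps$ with no constant term.

It remains to remove the quotients. Since $\Phi_1=0$, the form $\Psi(\eta)$ is closed and $[\Psi(\eta)]=c_\eps[\kappa]^{m-1}$. Here $c_\eps>0$, because $\Psi(\eta)$ is positive. Since $\Phi_3=0$, we have $\varphi\wedge\Psi(\eta)=b\,\kappa^m$ for a constant vector $b$. Integrating and using (i), we get $b=0$. In the same way $iF_j\wedge\Psi(\eta)=b_j\kappa^mI$ for a constant $b_j$, and
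\[
r_jb_j\int_S\kappa^m=2\pi c_\eps\bigl(c_1(E_j)+r_j\ell_j\bigr)\cdot[\kappa]^{m-1}=0
\]
by (i) and (ii). So for small $\eps>0$ the form $\omega_B=\eps^{-1}\eta$, the connection $\theta$ and the metrics $H_j$ satisfy (\ref{401}) and (\ref{402}).

\section{Regularity}
\begin{prop}\label{p7}
There is $\eps_0>0$ such that the solution of Section 6 is smooth for $0<\eps<\eps_0$.
\end{prop}
\begin{proof}
Suppose $\eta\in C^{r,\mu}$ with $r\geq2$. We show that $\eta\in C^{r+1,\mu}$.

The equation $(\varphi_0+\dbar\partial f)\wedge\eta^{m-1}=0$ is linear and elliptic in $f$, with $C^{r,\mu}$ coefficients. So $f\in C^{r+2,\mu}$. In a holomorphic frame, $F_j\wedge\eta^{m-1}=0$ expresses $\eta^{p\bar q}\partial_p\partial_{\bar q}H_j$ as a smooth function of the point, $\eta$, $H_j$ and the first derivatives of $H_j$. Starting from $H_j\in C^{2,\mu}$, the Schauder estimates give $H_j\in C^{r+2,\mu}$. Thus $\varphi$ and $F_j$ are of class $C^{r,\mu}$.

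The form $\eta$ satisfies
\begin{equation}\label{701}
-\Lambda\bigl(\ddb\eta-\eps\sigma\bigr)+\mathcal D\,d\Psi(\eta)=0 .
\end{equation}
Regard $\varphi$ and $F_j$ as given. Then (\ref{701}) is a second order system for $\eta$ with as many equations as unknowns. By Proposition \ref{p3}, $\sigma$ contains at most one derivative of $\varphi$. So the system is of class $C^{r-1,\mu}$ in the point of $S$, and it is smooth in $\eta$ and its derivatives.

By (\ref{502}), its linearization at $\eps=0$, $\eta=\kappa$ is $\Delta_{\dbar}$. As $\eps\to0$, we have $\eta\to\kappa$ in $C^2$, while $\varphi$ and $F_j$ stay bounded in $C^1$ and $C^0$. Hence (\ref{701}) is strongly elliptic at $\eta$ for $\eps<\eps_0$, where $\eps_0$ does not depend on $r$.

If $r=2$, the difference quotients of $\eta$ in a chart satisfy linear elliptic systems whose coefficients and right sides are uniformly bounded in $C^{0,\mu}$. The Schauder estimates for systems \cite{DN} give $\eta\in C^{3,\mu}$. If $r\geq3$, differentiate (\ref{701}) once. The first derivatives of $\eta$ solve a linear elliptic system with coefficients and right side in $C^{r-2,\mu}$, so they lie in $C^{r,\mu}$. The proposition follows by induction.
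\end{proof}

Together with Proposition \ref{p4}, this proves Theorem \ref{t2}, and hence the sufficiency in Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{t3}]
The Ricci-flat metric is Hermitian-Yang-Mills on $TS$, so $TS$ is a sum of stable bundles of degree zero. Since $\alpha'<0$, we can choose real linear forms $\lambda_1,\dots,\lambda_{2k}$ with $G_{a\bar b}w^a\bar w^b=-\alpha'\sum_j\lambda_j(w)^2$ for all $w\in\CC^k$. For the given $V$ we have $c(V)=\ch_2(S)+\frac12\sum_j\ell_j^2$. So both sides of (\ref{105}) equal $-\alpha'\sum_j[\lambda_j(\varphi)]^2$.
\end{proof}

\section{The necessary conditions}
Let $\alpha'\neq0$, and let $(\omega,H)$ be a smooth solution as in Theorem \ref{t1}. Write $F=F_H$. The orthogonal complement of the fibres defines a connection $\theta'=\theta+\pi^*\chi$, where $\chi$ has type $(1,0)$. Then
\[
\omega=\pi^*\omega_B+iG_{a\bar b}\,\theta'^a\wedge\bar\theta'^b,
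\]
where $G$ is now a positive definite matrix function on $S$.

In the coordinates $(z,w)$ the coefficients of $\omega$ do not depend on $w$. So $\tr R\wedge R$ is basic. Let $v$ be one of the vector fields $v_a$. Since $v$ is holomorphic and annihilates invariant forms by Lie derivative, $\iota_v$ anticommutes with $\partial$ and $\dbar$ on invariant forms. The same holds for $\iota_{\bar v}$.

\smallskip\noindent{\bf Claim 1.} $\iota_vF=\iota_{\bar v}F=0$.
\begin{proof}
Apply $\iota_{\bar v}\iota_v$ to (\ref{103}). We get
\[
\ddb\bigl(\omega(v,\bar v)\bigr)=-2\alpha'\tr\bigl(F(v,\bar v)F\bigr)+2\alpha'\tr(\iota_vF\wedge\iota_{\bar v}F).
\]
Wedge with the closed form $\|\Omega\|_\omega\omega^{n-1}$ and integrate over $X$. The left side gives zero by Stokes' theorem. The first term on the right gives zero by (\ref{101}). Since $\iota_{\bar v}F=-(\iota_vF)^*$, the last term gives a non-zero multiple of $\int_X|\iota_vF|^2\|\Omega\|_\omega\omega^n$.
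\end{proof}

\noindent{\bf Claim 2.} $G$ is constant and $\theta'$ is admissible.
\begin{proof}
By Claim 1 and (\ref{103}), $\iota_{v_a}\ddb\omega=0$. That is,
\[
\partial\dbar\bigl(G_{a\bar b}\,\bar\theta'^b\bigr)=0 .
\]
Contracting with $\bar v_b$ gives $\partial\dbar G_{a\bar b}=0$, so $G$ is constant. Then $\partial\dbar\bar\theta'=0$. The conjugate equation says that $\partial\theta'=\pi^*\partial\chi$ is holomorphic. A $\partial$-exact holomorphic form on a compact K\"ahler manifold is zero. So $d\theta'$ has type $(1,1)$.
\end{proof}

From now on we rename $\theta'$ as $\theta$, and use it to define $L_\lambda$.

\smallskip\noindent{\bf Claim 3.} $(V,H)$ is an orthogonal sum of Hermitian holomorphic bundles $\pi^*(E_j,H_j)\otimes L_{\lambda_j}$.
\begin{proof}
For $x\in\CC^k$, let $\tau_x:V\to V$ be parallel transport along the curves $t\mapsto p\cdot\exp(tx)$, $0\leq t\leq1$. It is the time one flow of the horizontal lift of the vector field generated by $x$. The Lie derivative of the connection along this lift is $\iota_xF$, and the bracket of two such lifts is measured by $F(x,y)$. Both vanish by Claim 1. So $\tau$ is a unitary action of the group $\CC^k$ on $V$ which preserves the connection.

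For $x\in\Gamma$ the maps $\tau_x$ are commuting parallel unitary endomorphisms. Hence $V$ is the orthogonal sum of their common eigenbundles $V_j$, which are parallel and $\tau$-invariant. Choose $\lambda_j$ so that $\tau_x=e^{i\lambda_j(x)}$ on $V_j$ for all $x\in\Gamma$.

On $L_{-\lambda_j}$ the same parallel transport is multiplication by $e^{-i\lambda_j(x)}$. So the action on $V_j\otimes L_{-\lambda_j}$ factors through $T$. It preserves the metric and the connection, and its orbits are parallel. Therefore this bundle, with its metric and connection, is pulled back from $S$. The curvature has type $(1,1)$, so the bundle $E_j$ on $S$ is holomorphic.
\end{proof}

Now Proposition \ref{p4} applies, with $\theta_0=\theta$. Thus (\ref{401}) and (\ref{402}) hold, and by hypothesis $[\Psi(\omega_B)]=c[\kappa]^{m-1}$ with $c>0$. Integrating $\varphi\wedge\Psi(\omega_B)=0$ gives (i).

From (\ref{401}) we also get $F_{H_j}\wedge\omega_B^{m-1}=0$. So $H_j$ is Hermitian-Yang-Mills for the metric $\|\Omega_S\|_{\omega_B}^{1/(m-1)}\omega_B$, whose $(m-1)$-st power is the closed form $\Psi(\omega_B)$. A Hermitian-Yang-Mills bundle over a compact Gauduchon manifold is a direct sum of stable bundles of the same slope \cite[Theorem 2.3.2]{LT}. The degree of a coherent sheaf for our metric is a fixed positive multiple of $c_1\cdot[\kappa]^{m-1}$. So each $E_j$ is a sum of $[\kappa]$-stable bundles of degree zero, which gives (ii).

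Finally, the cohomology class of (\ref{402}) is (\ref{105}), by (\ref{400}). This proves Theorem \ref{t1}.

\begin{rema}
The class $c(V)$ does not depend on the splitting in (ii). If $\lambda(\Gamma)\subset2\pi\ZZ$, the proof of Claim 3 shows that $L_\lambda$ is the pull-back of a line bundle with first Chern class $\frac1{2\pi}[\lambda(\varphi)]$. So, without changing $c(V)$, we may use one fixed $\lambda$ for each character of $\Gamma$. The sum of the $E_j$ belonging to $\lambda$ is then the direct image of $V\otimes L_{-\lambda}$, because a non-trivial unitary flat line bundle on $T$ has no holomorphic sections.
\end{rema}

\section{Irreducible solutions}
We now prove Theorem \ref{t4}. Let $N=2k+1$ and $Y=(\PP^1)^N$. Let $e_1,\dots,e_N$ be the hyperplane classes of the factors, and put $D=e_1+\dots+e_N$. We use the same letters for their pull-backs. Take for $S$ a general member of one of three families:
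\begin{enumerate}
\item[(a)] double covers of $Y$ branched along a smooth divisor in $|4D|$, with $k\geq1$;
\item[(b)] hypersurfaces in $|2D|$, with $k\geq2$;
\item[(c)] intersections of two members of $|D|$, with $k\geq2$.
\end{enumerate}
Then $S$ is smooth with trivial canonical bundle, and $m=2k+1$, $2k$, $2k-1$ respectively. In every case $m\geq3$. The dimension $n=m+k$ is $3k+1$, $3k$, $3k-1$, so every $n\geq4$ occurs.

By the Lefschetz hyperplane theorem, $S$ is simply connected and $H_2(S,\ZZ)\to H_2(Y,\ZZ)$ is onto. In case (a) one applies it to the branch divisor, which is ample both in $Y$ and, as the ramification divisor, in $S$.

Since $e_i^2=0$, we have $\ch_2(Y)=0$ and $D^2=2\sum_{i<j}e_ie_j$. In case (a), $S$ lies in the total space of $\cO(2D)$ with normal bundle $\cO(4D)$. So $\ch_2(S)$ is $-6D^2$, $-2D^2$, $-D^2$ in the three cases. That is,
\begin{equation}\label{901}
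\ch_2(S)=-c\sum_{i<j}e_ie_j,\qquad c=12,\ 4,\ 2 .
\end{equation}

The integer $\nu=e_1e_2D^{m-2}$, computed on $S$, is positive. Choose a rational number $\delta$ with $0<(m-1)\nu\delta<1$, and take $[\kappa]=D+\delta e_1$. Then
\[
[\kappa]^{m-1}=D^{m-1}+(m-1)\delta\,e_1D^{m-2}.
\]

\begin{lemm}\label{l9}
Let $L=\cO_S(e_1-e_2)$. There is a non-split extension
\[
0\to L\to E\to L^{-1}\to0,
\]
and $E$ is $[\kappa]$-stable.
\end{lemm}
\begin{proof}
The projection $p:S\to\PP^1\times\PP^1$ to the first two factors is onto, since $\nu>0$. By the Stein factorization and the trace map, $\cO$ is a direct summand of $p_*\cO_S$. So $H^1(\PP^1\times\PP^1,\cO(2,-2))\cong\CC^3$ injects into $H^1(S,L^2)$, and a non-split extension exists.

By symmetry $(e_1-e_2)D^{m-1}=0$. So $\deg L=-(m-1)\nu\delta$, which lies strictly between $-1$ and $0$. Let $M\subset E$ be an invertible subsheaf. If $M$ maps to zero in $L^{-1}$, then $\deg M\leq\deg L<0$. Otherwise $M\cong L^{-1}(-Z)$ for an effective divisor $Z$, and $Z\neq0$ because the extension does not split. Then $\deg Z\geq Z\cdot D^{m-1}\geq1$, so $\deg M\leq-\deg L-1<0$.
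\end{proof}

The bundle $E$ has trivial determinant and $\ch_2(E)=-2e_1e_2$. We take $V=\pi^*E$, and now construct $X$. The numbers $s_i=e_i\cdot[\kappa]^{m-1}$ are positive and rational. Let
\[
W=\Bigl\{\sum t_ie_i:\ \sum t_is_i=0\Bigr\}\subset H^2(Y,\RR).
\]
This rational subspace has dimension $2k$. It contains the classes $x_{ij}=s_je_i-s_ie_j$, and $x_{ij}^2=-2s_is_je_ie_j$. Put $c_{12}=c-2\geq0$, and $c_{ij}=c$ for the other pairs $i<j$. By (\ref{901}),
\begin{equation}\label{902}
8\pi^2\alpha'\bigl(\ch_2(S)-\ch_2(E)\bigr)=\sum_{i<j}b_{ij}\,x_{ij}^2,\qquad b_{ij}=\frac{4\pi^2\alpha'c_{ij}}{s_is_j}\geq0 .
\end{equation}
The classes $x_{ij}$ for which $i$ or $j$ equals $3$ span $W$, and their coefficients $b_{ij}$ are positive. So $\sum b_{ij}\,x_{ij}\otimes x_{ij}$ is a positive definite quadratic form on $W^*$. It therefore equals $\sum_{l=1}^{2k}y_l\otimes y_l$ for some basis $y_1,\dots,y_{2k}$ of $W$.

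Let $x_1,\dots,x_{2k}$ be a basis of the lattice $W\cap H^2(Y,\ZZ)$. Let $X\to S$ be the fibre product of the circle bundles with these Chern classes, each with a connection whose curvature has type $(1,1)$. Take complex linear combinations $\theta^1,\dots,\theta^k$ of the connection forms such that
\[
[d\theta^a]=y_{2a-1}+iy_{2a}.
\]
They identify the Lie algebra of the fibre with $\CC^k$, and we are in the setting of Theorem \ref{t2}. Condition (i) holds by the definition of $W$, and (ii) holds by Lemma \ref{l9}. With $G$ the identity matrix, the left side of (\ref{105}) is $\sum_l y_l^2$. So (iii) is (\ref{902}). Theorem \ref{t2} now gives a solution.

The classes $x_l$ extend to a basis of $H^2(Y,\ZZ)$. Hence the map $\pi_2(S)=H_2(S,\ZZ)\to\pi_1(T)=\ZZ^{2k}$ which they define is onto, and $X$ is simply connected. In particular the classes $[\varphi^a]$ are not zero, so $X$ is not K\"ahler by Lemma \ref{nk}.

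Finally, $V$ is polystable by (\ref{101}). Holomorphic functions on the fibres are constant, so $H^0(X,\End V)=H^0(S,\End E)=\CC$. Therefore $V$ is stable, and Theorem \ref{t4} is proved.

For $n=4$ the manifold $X$ is a $T^2$ bundle over a double cover of $(\PP^1)^3$.

\section{The general case}
Theorem \ref{t2} remains true under three changes of its hypotheses.

\smallskip\noindent{\bf Curvature with a $(2,0)$ part.} Let $X\to S$ be any holomorphic principal $T$-bundle. By Hodge theory it has a connection of type $(1,0)$ with $d\theta=\varphi+\psi$, where $\varphi$ and $\psi$ are harmonic of types $(1,1)$ and $(2,0)$. Assume that $\lambda_j(\psi)=0$ for all $j$, so that $L_{\lambda_j}$ is holomorphic. Replace the left side of (\ref{105}) by
\[
G_{a\bar b}\bigl([\varphi^a]\cdot[\bar\varphi^b]-[\psi^a]\cdot[\bar\psi^b]\bigr).
\]
Formula (\ref{201}) still holds, and Section 3 used nothing else. In Section 4, $\psi\wedge\omega_B^{m-1}=0$ for reasons of type, while
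\[
\ddb\omega_T=G_{a\bar b}\bigl(\psi^a\wedge\bar\psi^b-\varphi^a\wedge\bar\varphi^b\bigr).
\]
So the only change is that the fixed closed form $-G_{a\bar b}\psi^a\wedge\bar\psi^b$ is added to $\sigma$ in (\ref{601}). The new $\sigma$ is exact, and Sections 6 and 7 apply.

\smallskip\noindent{\bf An instanton on the tangent bundle.} Suppose that $R$ in (\ref{103}) is to be the curvature of a unitary connection on $T^{1,0}X$ which itself satisfies (\ref{101}) and (\ref{102}). This is the version solved over K3 surfaces in \cite{GF}. For $n\leq4$ its solutions satisfy the heterotic equations of motion \cite{Iv}.

Add to the unknowns in Section 6 a metric on each stable summand of $TS$, with an equation of the same form as $\Phi_{4,j}=0$. Let $R'$ be the curvature of their sum. In (\ref{601}), replace $\tr R_\eta\wedge R_\eta+2\eps\,\ddb\rho$ by $\tr R'\wedge R'$, which lies in the same class. Lemma \ref{l6} and Proposition \ref{p7} are proved as before. We obtain an instanton on $\pi^*TS\oplus\CC^k$, trivial on the second summand. A smooth isometry with $(T^{1,0}X,\omega_\eps)$ carries it to the required connection.

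\smallskip\noindent{\bf Orbifold bases.} Let $S$ be a compact orbifold with a holomorphic volume form and a Ricci-flat K\"ahler form $\kappa$. Let $X$ be a smooth total space of a principal $T$-orbibundle, as in \cite{FGV} for $m=2$. In place of stability, assume that each $E_j$ is an orbibundle with a metric satisfying $F\wedge\kappa^{m-1}=0$ whose parallel endomorphisms are scalar. Sections 3 and 4 are local computations. Sections 5--7 use only the K\"ahler identities, Hodge theory and the Schauder estimates, all of which hold on compact orbifolds. So the proof of Theorem \ref{t2} gives smooth solutions on $X$.

\end{document}
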